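\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Absence of excited eigenvalues: a short proof]{A short proof of the absence of excited eigenvalues for weakly coupled polarons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short variational proof of Seiringer's theorem that weakly coupled polaron models of Fr\"ohlich type have, at zero total momentum, a single eigenvalue below the essential spectrum. The proof uses the min-max principle and one double commutator identity. It gives an explicit bound on the coupling and extends to every total momentum.
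\end{abstract}

\maketitle

\section{Main Result}

Let $d\geq 1$ and let $\F$ be the bosonic Fock space over $L^2(\R^d)$. A polaron with total momentum zero is described by the operator
\begin{equation}\label{def:ham}
H = P^2 + \Phi(v) + \N
\end{equation}
on $\F$. Here $\N=\int a_k^\dagger a_k \,\dd k$ counts the phonons, $P=\int k\, a_k^\dagger a_k\,\dd k$ is their momentum, and $\Phi(v)=a^\dagger(v)+a(v)$, where $a^\dagger(v)=\int v_k a_k^\dagger\,\dd k$ and $a(v)$ is its adjoint.

Our assumptions on the form factor are that $v_k=v_{-k}$ and that
$$
\gamma := \big\| (1+k^2)^{-1/2} v \big\| < \infty\,,
$$
where $\|\cdot\|$ is the $L^2$ norm. In Fr\"ohlich's model \cite{Froh} one has $d=3$ and $v_k=g/|k|$, so that $\gamma^2=2\pi^2g^2$. The operator $H$ is defined by its quadratic form, as recalled in the Appendix. With $E_0=\inf\sigma(H)$, the HVZ theorem for these models states that
\begin{equation}\label{hvz}
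\sigma_{\rm ess}(H)=[E_0+1,\infty)
\end{equation}
at any coupling; see \cite[Theorem~2.1]{Moll}, and \cite[Lemma~1.1]{Lamp} for the removal of the ultraviolet cutoff. As in \cite{Seir}, we take \eqref{hvz} as known. It enters only in the last sentence of the following theorem.

\begin{theorem}\label{thm:main}
If $\gamma\leq 1/27$, then $E_0$ is a simple eigenvalue of $H$, and there is no other spectrum below $E_0+1$. Consequently, $E_0$ is the only eigenvalue below the essential spectrum, and $\sigma(H)=\{E_0\}\cup[E_0+1,\infty)$.
\end{theorem}

Apart from the explicit constant, this is Seiringer's theorem \cite[Theorem~1.1]{Seir}. It is stated there for $v=gw$ and $0\leq g<g_0$, under the stronger assumption that $m:=\sup_{p}\|(1+|\cdot-p|)^{-1}w\|$ is finite. Since $\gamma\leq\sqrt2\,gm$, we also recover the bound $g_0\geq C/m$ of \cite{Seir}, with $C$ universal. A smallness condition is necessary, because the Fr\"ohlich model has excited eigenvalues at strong coupling \cite{MS}.

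For $|k|^{-1}v\in L^2(\R^d)$, perturbative proofs go back to Minlos \cite{Minl} and Dahlb{\ae}k \cite{Dahl}. The general case is treated in \cite{Seir} by taking the Schur complement onto the one-phonon sector, computing its integral kernel with pull-through formulas, and estimating derivatives of that kernel. The resulting Birman--Schwinger criterion is exactly saturated, so it has to be verified by an exact resolvent identity.

From \cite{Dahl,Seir} we keep the observation that states with two or more phonons lie well above the threshold $E_0+1$. The other steps are replaced by a direct proof that $H\geq E_0+1$ on a subspace of codimension one. We build this subspace by applying the raising operators of the displaced oscillator $\N+\Phi(v)$ to the ground state of $H$. No resolvents are needed, no borderline inequality occurs, and the behavior of $v$ at $k=0$ plays no role. The tools are classical: the form bound of Lieb and Yamazaki \cite{LY}, and a double commutator identity of sum rule type, as in the single-mode approximation for Bose liquids \cite{Feyn}. What is new is the choice of the subspace.

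The same proof applies at total momentum $\xi\in\R^d$, that is, to $H_\xi=(P-\xi)^2+\Phi(v)+\N$. We continue to write $E_0$ for the ground state energy at $\xi=0$.

\begin{theorem}\label{thm:xi}
If $\gamma\leq 1/120$, then for every $\xi\in\R^d$ the spectrum of $H_\xi$ below $E_0+1$ is either empty or a single simple eigenvalue.
\end{theorem}

Such an extension was conjectured in \cite{Seir}. For the Fr\"ohlich model it was recently proved by Mitrouskas \cite{Mitr}, who treats $0<|\xi|\leq 1/4$ by building on the exact identity of \cite{Seir}, and uses \cite{Dahl} for larger momenta. We obtain it for all $d$ and all $v$ as above in Section~\ref{sec:xi}. That section is not needed for Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We write $\Omega$ for the vacuum, $\Pi^n$ and $\Pi^{\geq n}$ for the projections onto $\N=n$ and $\N\geq n$, and
$$
T=P^2+\N+1\,.
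$$
Inner products are linear in the second argument. For objects with $d$ components, inner products and squared norms include the sum over the components. We use the standard bounds $\|a(h)\eta\|\leq\|h\|\|\N^{1/2}\eta\|$ and $\|a^\dagger(h)\eta\|\leq\|h\|\|(\N+1)^{1/2}\eta\|$ without comment.

The Lieb--Yamazaki bound, proved in the Appendix, reads
\begin{equation}\label{ly}
\pm\Phi(v)\leq\sqrt5\,\gamma\, T\,.
\end{equation}
For $\gamma\leq 1/27$ it gives
\begin{equation}\label{coer}
H+1\geq\tfrac{11}{12}\,T\,.
\end{equation}
Let $E_1$ be the second min-max value of $H$. The theorem follows once we show that $E_1\geq E_0+1$.

We may assume that $v$ has compact support, and hence lies in $L^2(\R^d)$. Indeed, the restriction $v^{(n)}$ of $v$ to $|k|\leq n$ satisfies the same hypotheses as $v$. By \eqref{ly} and \eqref{coer} we have $\pm\Phi(v-v^{(n)})\leq\epsilon_n(H+1)$ with $\epsilon_n\to0$, so the min-max values converge as $n\to\infty$.

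We first collect some facts about the ground state. We have $E_0\leq\langle\Omega,H\Omega\rangle=0$, while \eqref{coer} gives $H\geq 5/6$ on $\Omega^\perp$. Hence $E_1\geq 5/6$, and $E_0$ is a simple eigenvalue. Let $\phi$ be a normalized eigenvector. Taking the expectation of \eqref{coer} in $\phi$, we find
\begin{equation}\label{rho}
\rho^2:=\|P\phi\|^2+\|\N^{1/2}\phi\|^2\leq\tfrac1{11}\,.
\end{equation}
In particular, $\langle\Omega,\phi\rangle\neq0$. The reflection $k\mapsto-k$ commutes with $H$ and reverses $P$, so simplicity implies $\langle\phi,P\phi\rangle=0$. We set $K=H-E_0$. Since $E_0\leq0$, and $T\geq3$ on $\Pi^{\geq2}\F$, \eqref{coer} also yields the form inequalities
\begin{equation}\label{gap}
K+1\geq\tfrac12T\quad\text{on }\F\,,\qquad K-1\geq\tfrac14T\quad\text{on }\Pi^{\geq2}\F\,.
\end{equation}

All computations take place on the form core $\D=\bigcap_n\dom T^n$. Adding or removing a phonon of momentum $k$ changes the value of $T$ by at most a factor $2(1+k^2)$. For $f\in\Pi^1\D$, the operators $a(f)$ and $a^\dagger(f)$ therefore map $\dom T^{s+1/2}$ into $\dom T^s$ for all $s\geq0$, and so leave $\D$ invariant. This applies to $f=v$, and iterating $T\phi=(E_0+1-\Phi(v))\phi$ shows that $\phi\in\D$.

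For $f\in\Pi^1\D$ we now define
$$
B=B(f)=a^\dagger(f)+\langle v,f\rangle\,.
$$
The main step is the following pair of estimates.

\begin{lemma}\label{lem:main}
For all $f\in\Pi^1\D$ and $\chi\in\Pi^{\geq2}\D$,
\begin{align}
\langle B\phi,(K-1)B\phi\rangle&\geq(1-2\rho^2)\|kf\|^2\,,\label{diag}\\
|\langle\chi,(K-1)B\phi\rangle|&\leq\sqrt2\,\rho\,\|kf\|\,\|T^{1/2}\chi\|\,.\label{off}
\end{align}
\end{lemma}

To deduce the theorem, consider the linear space
$$
V=\big\{B(f)\phi+\chi\,:\, f\in\Pi^1\D,\ \chi\in\Pi^{\geq2}\D\big\}\,.
$$
For $\psi=B\phi+\chi\in V$, the lemma, \eqref{gap} and \eqref{rho} give
\begin{align*}
\langle\psi,(K-1)\psi\rangle&\geq(1-2\rho^2)\|kf\|^2-2\sqrt2\,\rho\,\|kf\|\|T^{1/2}\chi\|+\tfrac14\|T^{1/2}\chi\|^2\\
&\geq(1-10\rho^2)\|kf\|^2\geq0\,.
\end{align*}
Moreover, $V$ has codimension at most one in $\D$. Indeed, $\Pi^0\phi\neq0$, while $\Pi^0a^\dagger(f)\phi=0$ and $\Pi^1a^\dagger(f)\phi=\langle\Omega,\phi\rangle f$. Matching first the vacuum and then the one-phonon component, we can write any vector in $\D$ as
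$$
c\phi+a^\dagger(f)\phi+\chi=\big(c-\langle v,f\rangle\big)\phi+B(f)\phi+\chi
$$
with $c\in\mathbb{C}$, $f\in\Pi^1\D$ and $\chi\in\Pi^{\geq2}\D$. Every two-dimensional subspace of $\D$ thus contains a non-zero vector of $V$. The min-max principle gives $E_1\geq E_0+1$, which proves Theorem~\ref{thm:main}.

\begin{remark}
Without the constant in $B$, the right side of the first identity in \eqref{ladder} below would contain the additional term $\langle v,f\rangle\phi$. This term is not controlled by $\|kf\|$ unless $|k|^{-1}v\in L^2(\R^d)$, which is the infrared difficulty faced in \cite{Seir}. The constant cancels it exactly.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The canonical commutation relations give
$$
[\N+\Phi(v),B]=B\,,\qquad D:=[P,B]=a^\dagger(kf)\,.
$$
Hence $[H,B]=B+S$, where $S=[P^2,B]=P\cdot D+D\cdot P$. We apply this identity and its adjoint to $\phi$. With $u=B^*\phi$, the result is
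\begin{equation}\label{ladder}
(K-1)B\phi=S\phi\,,\qquad(K+1)u=-S^*\phi\,.
\end{equation}

Since $P\chi$ is orthogonal to the one-phonon vector $D\Pi^0\phi$, the first identity implies
$$
\langle\chi,(K-1)B\phi\rangle=\langle P\chi,D\Pi^{\geq1}\phi\rangle+\langle D^*\chi,P\phi\rangle\,.
$$
As $\N+1\leq2\N$ on $\Pi^{\geq1}\F$, the right side is bounded in absolute value by
$$
\|kf\|\Big(\sqrt2\,\|P\chi\|\|\N^{1/2}\phi\|+\|\N^{1/2}\chi\|\|P\phi\|\Big)\,,
$$
and \eqref{off} follows from the Cauchy--Schwarz inequality.

For \eqref{diag} we use both identities in \eqref{ladder}. They show that
$$
\langle B\phi,(K-1)B\phi\rangle+\langle u,(K+1)u\rangle=\langle\phi,[B^*,S]\phi\rangle\,.
$$
From $[B^*,P]=D^*$ and $[B^*,D]=\langle f,kf\rangle$ we get
$$
[B^*,S]=D^*\cdot D+D\cdot D^*+2\langle f,kf\rangle\cdot P\,.
$$
The last term has expectation zero in $\phi$, and $\|D\phi\|^2=\|kf\|^2+\|D^*\phi\|^2$. Therefore
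\begin{equation}\label{sumrule}
\langle B\phi,(K-1)B\phi\rangle=\|kf\|^2+2\|D^*\phi\|^2-\langle u,(K+1)u\rangle\,.
\end{equation}
Finally, the second identity in \eqref{ladder} gives
\begin{align*}
\langle u,(K+1)u\rangle&=-\langle Pu,D^*\phi\rangle-\langle Du,P\phi\rangle\\
&\leq\|kf\|\Big(\|Pu\|\|\N^{1/2}\phi\|+\|(\N+1)^{1/2}u\|\|P\phi\|\Big)\\
&\leq\rho\,\|kf\|\,\|T^{1/2}u\|\,.
\end{align*}
Since $T\leq2(K+1)$, we conclude that $\langle u,(K+1)u\rangle\leq2\rho^2\|kf\|^2$. Inserting this into \eqref{sumrule} proves \eqref{diag}.
\end{proof}

\section{Proof of Theorem~\ref{thm:xi}}\label{sec:xi}

Let $T_\xi=(P-\xi)^2+\N+1$ and $K_\xi=H_\xi-E_0$. The bound \eqref{ly} also holds with $T_\xi$ in place of $T$, so we may again assume that $v$ has compact support. We keep the objects $\phi$, $B$, $u$ and $V$ of Section~\ref{sec:proof}. It suffices to show that $K_\xi-1\geq0$ on $V$. For $\gamma\leq1/120$ we have
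$$
K_{\pm\xi}+1\geq\tfrac{49}{50}T_{\pm\xi}\,,\qquad\rho^2\leq\tfrac1{49}\,,\qquad K_\xi-1\geq\tfrac14T_\xi\quad\text{on }\Pi^{\geq2}\F\,.
$$

With $h=(k-\xi)f$ and $z=\langle v,f\rangle\xi$, we now set
$$
D=(P-\xi)B-BP=a^\dagger(h)-z\,,\qquad S_\pm=(P\pm\xi)\cdot D+D\cdot P\,.
$$
Then $B^*(P-\xi)=PB^*+D^*$ and $(P+\xi)B^*=B^*P-D^*$. In place of \eqref{ladder} we obtain
$$
(K_\xi-1)B\phi=S_-\phi\,,\qquad(K_{-\xi}+1)u=-S_+^*\phi\,.
$$
The same relations give $B^*S_--S_+B^*=D^*\cdot D+D\cdot D^*+2\langle f,h\rangle\cdot P$, and hence
\begin{equation}\label{sumrule2}
\langle B\phi,(K_\xi-1)B\phi\rangle=\|D\phi\|^2+\|D^*\phi\|^2-\langle u,(K_{-\xi}+1)u\rangle\,.
\end{equation}

Let $M=\|h\|+|z|$. Both $\|D\eta\|$ and $\|D^*\eta\|$ are at most $M\|(\N+1)^{1/2}\eta\|$. Since $|z|\leq\|D^*\phi\|+\rho\|h\|$ and $\|D\phi\|^2=\|h\|^2+\|D^*\phi\|^2$, we also have $M\leq2\|D\phi\|$. The vector $D\Pi^0\phi$ contains at most one phonon, so the proof of \eqref{off} gives
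$$
|\langle\chi,(K_\xi-1)B\phi\rangle|\leq\sqrt2\,\rho M\|T_\xi^{1/2}\chi\|\,.
$$
Next,
\begin{align*}
\langle u,(K_{-\xi}+1)u\rangle&=-\langle(P+\xi)u,D^*\phi\rangle-\langle Du,P\phi\rangle\\
&\leq\big(\|D^*\phi\|^2+\rho^2M^2\big)^{1/2}\|T_{-\xi}^{1/2}u\|\,,
\end{align*}
so the left side is at most $\frac{50}{49}(\|D^*\phi\|^2+\rho^2M^2)$. Combining these bounds with \eqref{sumrule2} and completing the square as before, we find for $\psi=B\phi+\chi$ that
$$
\langle\psi,(K_\xi-1)\psi\rangle\geq\|D\phi\|^2-\tfrac1{49}\|D^*\phi\|^2-10\rho^2M^2\geq\tfrac8{49}\|D\phi\|^2\geq0\,.
$$
This proves Theorem~\ref{thm:xi}.\qed

\appendix
\section{The form bound}

For completeness we prove \eqref{ly}, with $T_\xi=(P-\xi)^2+\N+1$ in place of $T$, by the commutator method of \cite{LY}. Let $v$ have compact support and put $r=(1+k^2)^{-1}v$. Then $\|r\|^2+\|kr\|^2=\gamma^2$ and
$$
a^\dagger(v)=a^\dagger(r)+\sum_{j=1}^d\big[P_j-\xi_j,a^\dagger(k_jr)\big]\,.
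$$
For $\psi\in\D$ it follows that
\begin{align*}
|\langle\psi,\Phi(v)\psi\rangle|&\leq2\|r\|\|\psi\|\|\N^{1/2}\psi\|+4\|kr\|\|(P-\xi)\psi\|\|(\N+1)^{1/2}\psi\|\\
&\leq\big(\|r\|+2\|kr\|\big)\langle\psi,T_\xi\psi\rangle\leq\sqrt5\,\gamma\,\langle\psi,T_\xi\psi\rangle\,.
\end{align*}
For general $v$, we apply this bound to the differences $v^{(n)}-v^{(n')}$. It shows that the forms $\Phi(v^{(n)})$ converge on $\dom T^{1/2}$. Their limit is the form $\Phi(v)$, and it obeys the same bound. For $\sqrt5\,\gamma<1$, the KLMN theorem then defines $H_\xi$ as a self-adjoint operator with form domain $\dom T^{1/2}$.

\end{document}
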